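\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Joint eigenspaces and commuting elements in $PU(m)$]{Joint eigenspaces
and commuting elements in the projective unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Tnm}{T(n,\bZ/m\bZ)}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Adem and Cheng which expresses the
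moduli space $\Rep(\bZ^n,PU(m))$ as a disjoint union of reduced symmetric
products of tori. The proof consists of diagonalizing $n$ commuting operators
on a space of linear maps. Its only algebraic inputs are the spectral theorem
and Burnside's theorem on matrix algebras.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact Lie group. The commuting $n$--tuples in $G$ form a closed
subspace $\Hom(\bZ^n,G)$ of $G^n$, and the quotient $\Rep(\bZ^n,G)$ by
conjugation parametrizes flat $G$--connections on the torus
$\bT^n=(\bS^1)^n$ (see \cite{AC}). For $G=U(m)$ this quotient is determined by
the spectral theorem. A commuting tuple is a sum of one--dimensional ones, each
given by a point of $\bT^n$, and so $\Rep(\bZ^n,U(m))$ is the symmetric product
$SP^m(\bT^n)$.

\medskip

This note concerns the projective unitary group $PU(m)=U(m)/\bS^1$. Here a
commuting tuple lifts to unitary matrices which commute only up to scalars, and
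the moduli space is usually disconnected. It was described for prime $m$ by
Adem, Cohen and G\'omez \cite{ACG2}, and for all $m$ by Adem and Cheng
\cite{ACh2}.

To state the result, let $\Tnm$ be the set of skew--symmetric $n\times n$
matrices over $\bZ/m\bZ$ with zero diagonal. We identify $\bZ/m\bZ$ with the
$m$-th roots of unity by $k\mapsto e^{2\pi\sqrt{-1}k/m}$. The rows of
$D\in\Tnm$ then generate a finite subgroup $R(D)\subset\bT^n$, and we put
$\sigma(D)=\sqrt{|R(D)|}$. For a compact abelian group $H$, the
\textbf{reduced} symmetric product $\widehat{SP^l}(H)$ is the quotient of
$SP^l(H)=H^l/\Sigma_l$ by simultaneous translation of all coordinates.

\begin{theoremA}[Adem--Cheng]
Let $m,n\ge 1$. Then there is a homeomorphism
$$\Rep(\bZ^n,PU(m))\cong
\coprod_{\substack{D\in\Tnm\\ \sigma(D)\mid m}}
\widehat{SP^{m/\sigma(D)}}(\bT^n/R(D)).$$
\end{theoremA}

Our proof follows the argument for $U(m)$, with one irreducible tuple $B$ taking
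the place of the trivial one--dimensional tuple. If a tuple $A$ has the same
commutators as $B$, the operators $X\mapsto A_iXB_i^{-1}$ commute and can be
diagonalized. For $A=B$ their joint spectrum is exactly $R(D)$, with
multiplicity one; this accounts for both $\sigma(D)$ and $\bT^n/R(D)$. For
general $A$, a joint eigenvector splits off a rescaled copy of $B$, and the
dimensions of the joint eigenspaces count these copies. This is carried out in
\S 2. In \S 3 we recover the extension to finitely generated abelian groups
given in \cite{ACh2}.

\medskip

The proof in \cite{ACh2} puts $D$ into the block normal form of \cite{RV}, and
applies the explicit bases and parametrizations of \cite[\S 3]{ACh}. It then
transports the answer, with its torus action, back to the original $D$, and
descends to $PU(m)$ along a principal bundle from \cite{ACGII}. None of these
steps is needed here.

The classification of the irreducible tuples is much older. It belongs to the
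theory of projective representations of abelian groups, which goes back to Frucht
\cite{Frucht}. Backhouse and Bradley \cite{BB} obtain their dimension from a
maximal subgroup on which the multiplier is symmetric. Backhouse
\cite{Backhouse} labels them by the characters of a subgroup of finite index,
which in our setting is the annihilator of $R(D)$. Theorem A can also be reached
from these results by Pontryagin duality; our argument uses neither subgroup, and
no duality.

Several ideas used below are known. It is standard that the linear maps between
two projective representations with the same multiplier form an ordinary
representation. So is the consequence that, for abelian groups, irreducible ones
agree up to phases (see for instance \cite[Lemma 5]{Marvian}). The basis of words
in Lemma \ref{lemma:spectrum} appears in the physics literature on ``twist
eaters'' \cite[\S 4.3]{GA}, where it is obtained using the normal form. The same
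lemma is an analogue of Mukai's splitting of the endomorphism bundle of a simple
semi--homogeneous bundle into line bundles \cite{Mukai}. What this note adds is
a direct derivation of all of Theorem A from the single decomposition
\eqref{eq:eigen} below.

\section{Almost Commuting Elements and Joint Eigenspaces}

All vector spaces in this section are finite--dimensional complex Hilbert spaces.
We use two textbook facts. The first is that commuting unitary operators split a
space into the direct sum of their joint eigenspaces. The second is Burnside's
theorem (see \cite{LR}): if $W\ne0$, a unital subalgebra of $\End(W)$ whose only
invariant subspaces are $0$ and $W$ is equal to $\End(W)$.

Fix $D=(d_{ij})\in\Tnm$, written multiplicatively, so that $d_{ij}^m=1$,
$d_{ii}=1$ and $d_{ji}=d_{ij}^{-1}$. The columns of $D$ are the inverses of its
rows, so they also generate $R(D)$.

\begin{definition}
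A tuple $A=(A_1,\dots,A_n)$ of unitary operators on $V$ is
\emph{$D$--commuting} if $A_iA_j=d_{ij}A_jA_i$ for all $i,j$. It is
\emph{irreducible} if $V\ne0$ and the only subspaces invariant under every $A_i$
are $0$ and $V$. We write $A\cong A'$ for unitary equivalence of tuples. The
torus $\bT^n$ acts on $D$--commuting tuples by
$\theta A=(\theta_1A_1,\dots,\theta_nA_n)$.
\end{definition}

\begin{lemma}\label{lemma:exists}
There exists an irreducible $D$--commuting tuple.
\end{lemma}

\begin{proof}
On a space with orthonormal basis $e_x$, $x\in(\bZ/m\bZ)^n$, define unitary
operators
$$L_ie_x=\Big(\prod_{k<i}d_{ik}^{\,x_k}\Big)e_{x+\varepsilon_i},$$
where $\varepsilon_i$ is the $i$-th unit vector. Let $j<i$. Adding
$\varepsilon_j$ to $x$ multiplies the coefficient of $L_i$ by $d_{ij}$, while
adding $\varepsilon_i$ does not change the coefficient of $L_j$. Hence
$L_iL_j=d_{ij}L_jL_i$. Now restrict to a minimal nonzero invariant subspace.
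\end{proof}

Choose such a tuple $B$, acting on $W$, and let $A$ be any $D$--commuting tuple
on $V$. The operators $X\mapsto A_iXB_i^{-1}$ on $\Hom(W,V)$ are unitary for the
inner product $\tr(X^*Y)$. They commute, because the two factors $d_{ij}$ cancel:
$$A_iA_j\,X\,(B_iB_j)^{-1}=A_jA_i\,X\,(B_jB_i)^{-1}.$$
Therefore
\begin{equation}\label{eq:eigen}
\Hom(W,V)=\bigoplus_{\theta\in\bT^n}E_\theta(A),\qquad
E_\theta(A)=\{X: A_iX=\theta_iXB_i\text{ for all }i\}.
\end{equation}
We first compute this decomposition for $A=B$.

\begin{lemma}\label{lemma:spectrum}
If $\theta\in R(D)$, then $E_\theta(B)$ is a line spanned by a unitary operator
$U_\theta$. Otherwise $E_\theta(B)=0$. In particular $\dim W=\sigma(D)$.
\end{lemma}

\begin{proof}
The operators being diagonalized are now the conjugations by the $B_i$, so joint
eigenvalues multiply when eigenvectors are multiplied. The relation
$B_iB_j=d_{ij}B_jB_i$ says that $B_j$ is a joint eigenvector whose eigenvalue is
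the $j$-th column of $D$. Hence every word in $B_1^{\pm1},\dots,B_n^{\pm1}$ lies
in $E_\theta(B)$ for some $\theta\in R(D)$, and each of these spaces contains a
word $U_\theta$.

By Burnside's theorem the words span $\End(W)$. As the sum \eqref{eq:eigen} is
direct, $E_\theta(B)=0$ for $\theta\notin R(D)$. If $\theta\in R(D)$ and
$X\in E_\theta(B)$, then $U_\theta^{-1}X$ commutes with every $B_i$, hence with
all of $\End(W)$, and so it is a scalar. Taking dimensions in \eqref{eq:eigen}
gives $(\dim W)^2=|R(D)|$.
\end{proof}

Next we apply \eqref{eq:eigen} to an arbitrary tuple.

\begin{proposition}\label{prop:classify}
Every $D$--commuting tuple is equivalent to a sum
$t_1B\oplus\dots\oplus t_lB$ with $t_1,\dots,t_l\in\bT^n$. Two such sums are
equivalent if and only if they have the same length $l$ and define the same point
of $SP^l(\bT^n/R(D))$.
\end{proposition}

\begin{proof}
Let $A$ be a $D$--commuting tuple on $V\ne0$. By \eqref{eq:eigen} some
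$E_\theta(A)$ contains an element $X\ne0$. Then
$$X^*X=(A_iX)^*(A_iX)=B_i^{-1}X^*XB_i$$
for all $i$, so $X^*X$ lies in $E_1(B)$, which consists of the scalars. After
rescaling, $X$ is therefore an isometric embedding. The equations
$A_iX=X(\theta_iB_i)$ show that $X(W)$ is invariant and that $A$ restricts on it
to a copy of $\theta B$. The orthogonal complement is also invariant, and the
first assertion follows by induction on $\dim V$.

For $r\in R(D)$ we have $U_r^{-1}B_iU_r=r_iB_i$, so $tB\cong trB$ for all
$t\in\bT^n$. Thus the class of the sum depends only on the unordered list of
cosets $t_aR(D)$. Conversely, $E_\theta(tB)=E_{\theta t^{-1}}(B)$, so Lemma
\ref{lemma:spectrum} gives
$$\dim E_\theta(t_1B\oplus\dots\oplus t_lB)=|\{a: t_a\in\theta R(D)\}|.$$
The left side depends only on the class of the sum, and as $\theta$ varies the
right side determines the unordered list of cosets.
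\end{proof}

It remains to let $D$ vary and to divide by the scalars.

\begin{proof}[Proof of Theorem A]
A point of $\Hom(\bZ^n,PU(m))$ lifts to a tuple $A\in U(m)^n$, which is unique up
to the action of $\bT^n$. The commutators $[A_i,A_j]$ are scalars $d_{ij}$, and
$d_{ij}^m=\det[A_i,A_j]=1$. So $A$ is $D$--commuting for exactly one $D\in\Tnm$,
and $D$ is unchanged by rescaling or conjugating $A$. Conversely, every
$D$--commuting tuple on $\bC^m$ is such a lift. As a set, $\Rep(\bZ^n,PU(m))$ is
therefore the disjoint union over $D$ of the sets $M_D/\bT^n$, where $M_D$
consists of the equivalence classes of $D$--commuting tuples on $\bC^m$.

By Lemma \ref{lemma:spectrum} and Proposition \ref{prop:classify}, $M_D$ is empty
unless $m=l\sigma(D)$ for an integer $l$. In that case fix an isometry
$W^{\oplus l}\cong\bC^m$. By the same proposition, the continuous map
\begin{equation}\label{eq:sum}
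(\bT^n)^l\to U(m)^n,\qquad (t_1,\dots,t_l)\mapsto t_1B\oplus\dots\oplus t_lB
\end{equation}
induces a bijection $SP^l(\bT^n/R(D))\to M_D$. It carries simultaneous
translation to the action of $\bT^n$ on $M_D$. Passing to orbits we obtain a
bijection
$$\coprod_{\substack{D\in\Tnm\\ \sigma(D)\mid m}}
\widehat{SP^{m/\sigma(D)}}(\bT^n/R(D))\longrightarrow\Rep(\bZ^n,PU(m)).$$
It is continuous, since on each piece it is induced by \eqref{eq:sum}. Its source
is compact, being a finite union of quotients of tori. Its target is Hausdorff,
being the quotient of a compact Hausdorff space by a compact group. Hence it is a
homeomorphism.
\end{proof}

Each piece is a quotient of a torus, so the pieces are the path components. They
are labelled by the commutators of a lift, just as in \cite{ACh2}.

\begin{example}
Let $n=2$ and let $d=d_{12}$ have order $q$. Then
$R(D)=\langle d\rangle\times\langle d\rangle$ and $\sigma(D)=q$. For $B$ we may
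take the operators $B_1e_k=d^ke_k$ and $B_2e_k=e_{k+1}$, where $k\in\bZ/q\bZ$.
The $q^2$ lines in Lemma \ref{lemma:spectrum} are spanned by the words
$B_1^aB_2^b$, with joint eigenvalues $(d^b,d^{-a})$. As $q$ always divides $m$,
the space $\Rep(\bZ^2,PU(m))$ has $m$ components.
\end{example}

\section{Projective Representations of Finitely Generated Abelian Groups}

Let $\Gamma=\bZ/k_1\bZ\oplus\dots\oplus\bZ/k_s\bZ\oplus\bZ^{n-s}$, and put
$$\Gamma^\vee=\{\theta\in\bT^n:\theta_i^{k_i}=1\text{ for }i\le s\}.$$
Let $\cB(\Gamma,U(m))\subset U(m)^n$ be the space of tuples with scalar
commutators which satisfy $A_i^{k_i}=I$ for $i\le s$. The following descriptions
are also due to Adem and Cheng \cite[\S 2]{ACh2}. For $s=0$ the first one gives
the moduli space of almost commuting $n$--tuples in $U(m)$.

\begin{theorem}
There are homeomorphisms
\begin{align*}
\cB(\Gamma,U(m))/U(m)&\cong\coprod_D SP^{m/\sigma(D)}(\Gamma^\vee/R(D)),\\
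\Rep(\Gamma,PU(m))&\cong\coprod_D\widehat{SP^{m/\sigma(D)}}(\Gamma^\vee/R(D)),
\end{align*}
where $D$ runs over the matrices in $\Tnm$ with $\sigma(D)\mid m$ and
$R(D)\subset\Gamma^\vee$.
\end{theorem}

\begin{proof}
A $D$--commuting tuple satisfies $A_i^{k_i}A_j=d_{ij}^{k_i}A_jA_i^{k_i}$. So if
it lies in $\cB(\Gamma,U(m))$, then $d_{ij}^{k_i}=1$ for all $i\le s$ and all
$j$, which means that $R(D)\subset\Gamma^\vee$. For such $D$ and $i\le s$, the
same identity puts $B_i^{k_i}$ in $E_1(B)$, so it is a scalar. We may thus
rescale $B$ so that $B_i^{k_i}=I$ for $i\le s$.

The sum in \eqref{eq:sum} now lies in $\cB(\Gamma,U(m))$ exactly when every $t_a$
lies in $\Gamma^\vee$. By Proposition \ref{prop:classify}, these sums give a
continuous $\Gamma^\vee$--equivariant bijection from right to left in the first
formula. Every homomorphism $\Gamma\to PU(m)$ lifts to $\cB(\Gamma,U(m))$, as one
sees by rescaling an arbitrary lift, and the result is unique up to the action of
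$\Gamma^\vee$. Dividing by this action gives a continuous bijection from right to
left in the second formula. Both maps go from a compact space to a Hausdorff
space, so they are homeomorphisms.
\end{proof}

\end{document}
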